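\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Rb}{\overline{R}}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The structure of condensed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral domain is condensed if each element of a product $IJ$ of ideals has the form $ab$ with $a\in I$ and $b\in J$. We determine all local condensed domains, with no chain condition. We then characterize condensed domains in general, and classify explicitly those that are Noetherian, one-dimensional or of finite character.
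\end{abstract}

\maketitle

\section*{Introduction}

The product of two ideals consists of finite sums of products, and as a rule the sums cannot be avoided. In 1983 D.~F. Anderson and D.~E. Dobbs called an integral domain \emph{condensed} if
$$IJ=\{ab \mid a\in I,\ b\in J\}$$
for all ideals $I$ and $J$ \cite{AD}. B\'ezout domains and the ring $k[[X^2,X^3]]$ are condensed, while $k[X,Y]$ is not. This paper deals with the problem of describing all condensed domains.

Anderson and Dobbs proved that a condensed domain has trivial Picard group and that, if Noetherian, it has dimension at most one. With J.~T. Arnold they showed that the integrally closed condensed domains are the B\'ezout domains \cite{AAD}. C. Gottlieb proved that, in a certain class of Noetherian subrings of a discrete valuation ring, the condensed ones are those containing an element of value two \cite{G}.

The closest earlier work is that of D.~D. Anderson and T. Dumitrescu \cite{ADu}. They showed that a Noetherian or $h$-local domain is condensed exactly when it is locally condensed and has trivial Picard group. They also proved that, for a field extension $k\sub L$, the ring $k+XL[[X]]$ is condensed if and only if either $[L:k]\leq 2$, or $[L:k]=3$ and every quadratic polynomial over $k$ splits. Mori domains, pullbacks and polynomial constructions were later considered by A. Mimouni \cite{Mi} and M. Zafrullah \cite{Z}. To our knowledge, the local problem has remained open even for Noetherian domains.

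In Section 1 we solve the local problem without any finiteness assumption. A local domain $(R,M,k)$ is condensed if and only if one of the following holds:
\begin{itemize}
\item every finitely generated ideal is generated by two elements;
\item $k$ is quadratically closed, and $R$ has a valuation overring $(V,N)$ such that $N^2\sub M\sub N$, $[V/N:k]=3$ and $\dim_k N/M\leq 1$.
\end{itemize}
The cubic rings of \cite{ADu} fall under the case $M=N$. The case $M\neq N$ gives a second family, which contains plane curve singularities of multiplicity three.

In Section 2 we characterize arbitrary condensed domains by three conditions: the local one above, the vanishing of the Picard groups of finite overrings, and a factorization property of integral elements. The proof rests on the fact that, away from the cubic localizations, a finitely generated ideal is principal in its endomorphism ring.

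In Section 3 we make this criterion explicit for two classes. A one-dimensional domain, and more generally a neat domain, is condensed if and only if it is locally condensed with trivial Picard group. This fails for semilocal domains. We show that for domains of finite character exactly one further condition is needed, which concerns the primes of the integral closure.

In Section 4 we deduce the classification of Noetherian condensed domains, and we prove that a condensed Mori domain is Noetherian.

\medskip
We write $R$ for an integral domain, $K$ for its quotient field and $\Rb$ for its integral closure. An \emph{overring} is a ring between $R$ and $K$; it is \emph{finite} if it is a finitely generated $R$-module. A \emph{local} ring has a unique maximal ideal and need not be Noetherian. We set $(a,b):=Ra+Rb$ and call a nonzero fractional ideal of this form \emph{two-generated}. The least number of generators of $I$ is $\mu(I)$. For a prime $P$ of $R$ and an $R$-module $A$, the symbol $A_P$ denotes localization at $R\sm P$. A field is \emph{quadratically closed} if every quadratic polynomial over it has a root in it; such a field is infinite.

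A nonzero fractional ideal $I$ is \emph{stable} if it is invertible in $(I:I)$. The domain $R$ is \emph{stable} (respectively, \emph{finitely stable}) if all its nonzero ideals (respectively, nonzero finitely generated ideals) are stable. It has \emph{finite character} if each nonzero element lies in only finitely many maximal ideals.

We put $I*J:=\{ab\mid a\in I,\ b\in J\}$ and recall some elementary facts from \cite{AD}. Since $ab+a'b'\in (a,a')(b,b')$, the domain $R$ is condensed if and only if $IJ=I*J$ for all two-generated $I$ and $J$. For the same reason, overrings of a condensed domain are condensed. If $R$ is condensed and $I$ is invertible, then $1\in I*(R:I)$, so $I$ is principal. Hence $\Pic(T)=0$ for every overring $T$ of a condensed domain.

Finally, we shall often use the following observation: if $a\in\Rb$ is nonzero and $a^{-1}$ lies in an overring $T$, then $a\in R[a^{-1}]\sub T$.

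\section{Local condensed domains}

In this section $R$ is local, with maximal ideal $M$ and residue field $k$. We say that $R$ is \emph{of quadratic type} if each finitely generated ideal is generated by two elements. We say that $R$ is \emph{of cubic type} if it has a valuation overring $V$, with maximal ideal $N$, such that
$$N^2\sub M\sub N,\qquad [V/N:k]=3,\qquad \dim_k N/M\leq 1.$$
An element $e$ of a nonzero fractional ideal $I$ will be called a \emph{pivot} of $I$ if $I\sub e\Rb$.

The connection between two generators and stability goes back to H. Bass \cite{B} and to J. Sally and W. Vasconcelos \cite{SV}; see also \cite{Ru}. Our first three statements belong to that circle of ideas, and we prove them in the form that we need.

\begin{lemma}\label{two}
Let $I$ and $J$ be two-generated, with $\mu(IJ)\leq 2$. Then $IJ=aJ$ for some $a\in I$, or $IJ=Ib$ for some $b\in J$.
\end{lemma}

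\begin{proof}
Let $I=(a,a')$ and $J=(b,b')$. By Nakayama's lemma, two of the products $ab$, $ab'$, $a'b$, $a'b'$ generate $IJ$. If they can be chosen with a common factor, we are done. Otherwise, after renaming, $ab$ and $a'b'$ give a basis of $IJ/MIJ$. The classes of $ab'$ and $a'b$ are then multiples of both basis vectors, so they are zero. Thus $IJ=(a+a')J$.
\end{proof}

\begin{lemma}\label{rings}
Let $I=(1,x)$ and $J=(1,y)$, with $x,y\in\Rb$.
\begin{enumerate}
\item[(1)] If $\mu(I^2)\leq 2$, then $I$ is a ring.
\item[(2)] If $I$ and $J$ are rings and $\mu(IJ)\leq 2$, then $I\sub J$ or $J\sub I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{two}, $I^2=aI$ with $a\in I$, so $T:=a^{-1}I$ is a ring. Since $a^{-1}\in T$ and $a\in\Rb$, the element $a$ is a unit of $T$. Hence $I=T$.

(2) By Lemma \ref{two} and symmetry, we may assume $IJ=aJ$ with $a\in I$. Then $a^{-1}\in J$, so $a$ is a unit of $J$ and $I\sub IJ=J$.
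\end{proof}

\begin{prop}\label{quad}
The following conditions on the local domain $R$ are equivalent:
\begin{enumerate}
\item[(i)] $R$ is of quadratic type.
\item[(ii)] $\mu(IJ)\leq 2$ for all two-generated $I$ and $J$.
\end{enumerate}
When they hold, $R$ is condensed and $\Rb$ is a B\'ezout domain. The $R$-modules between $R$ and $\Rb$ are rings and are linearly ordered by inclusion. Each nonzero finitely generated fractional ideal $F$ has a pivot $e$, and $F=e(F:F)$.
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Lemma \ref{two}, $R$ is condensed. By Lemma \ref{rings}, the modules $(1,x)$ with $x\in\Rb$ are pairwise comparable rings. It follows that all modules between $R$ and $\Rb$ are pairwise comparable rings, and that the finitely generated ones have the form $(1,x)$.

If $I$ is two-generated, then $I^2=eI$ for some $e\in I$. Thus $e^{-1}I$ is a finite overring and $e$ is a pivot of $I$. If $e$ is a pivot of $F$, a pivot of $(e,c)$ is a pivot of $F+Rc$. By induction, each nonzero finitely generated $F$ has a pivot $e$. Then $F\Rb=e\Rb$, so $\Rb$ is B\'ezout. Moreover $e^{-1}F$ is a ring of the form $(1,x)$, which gives (i) and $F=e(F:F)$.
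\end{proof}

Now let $R$ be of cubic type. We set $L:=V/N$ and $R_1:=R+N$. By a \emph{plane} we mean the inverse image in $V$ of a two-dimensional $k$-subspace of $L$ containing $1$.

\begin{lemma}\label{cubic}
Let $R$ be of cubic type. Then:
\begin{enumerate}
\item[(1)] $V=\Rb$ and $\mu(V)=3$. For each prime $P\neq M$, the ring $R_P$ is a valuation domain.
\item[(2)] For $y\in V$, the module $(1,y)$ is $R$ or $R_1$ if $y\in R_1$, and is a plane otherwise.
\item[(3)] If $I$ is a plane, then $MI=N$, $I^2=V$ and $(I:I)=R_1$. Every other plane has the form $uI$, with $u$ a unit of $V$.
\item[(4)] If $k$ is quadratically closed, then $R$ is condensed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in V\sm R_1$, so that its residue $\bar y$ generates $L$ over $k$. We claim that $M+My=N$. This is clear if $M=N$. Otherwise $N\neq N^2$, so $N$ is principal and $N/N^2$ is one-dimensional over $L$. The $k$-subspace $M/N^2$ has dimension two, so it is not stable under multiplication by $\bar y$. The claim follows.

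(1) The module $V/R$ has finite length, so $V=\Rb$ and $R_P=V_P$ for $P\neq M$. By the claim $MV=N$, whence $\mu(V)=3$.

(2) This follows from the claim and from the fact that $R_1/R\cong N/M$ has length at most one.

(3) By (2), $I=(1,y)$ with $y\notin R_1$, so $MI=N$. The module $I^2$ contains $N$ and maps onto $L$, so it equals $V$. The ring $(I:I)$ lies between $R_1$ and $I$. Its image in $L$ is a proper subfield containing $k$, so $(I:I)=R_1$. Finally, $\operatorname{Hom}_k(L,k)$ is one-dimensional over $L$, so $L^\times$ acts transitively on the two-dimensional subspaces of $L$.

(4) Since $V$ is a valuation domain, every two-generated fractional ideal is isomorphic to one of the modules in (2). Let $I$ and $J$ be two of these. If they are not both planes, then $IJ=I$ or $IJ=J$. As both contain $1$, we get $IJ=I*J$.

If both are planes, by (3) we may assume $I=J=(1,y)$. Let $x\in I^2=V$. If $x\in N$, then $x=1\cdot x\in I*I$. Otherwise $\bar x$ is a nonzero polynomial in $\bar y$ of degree at most two, and this polynomial splits over $k$. Thus $\bar x=\bar a\bar b$ with $a,b\in I$ units of $V$. Since $x/a$ has the same residue as $b$, it belongs to $I$.
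\end{proof}

The converse depends on the next lemma, which restricts severely the products that need three generators.

\begin{lemma}\label{three}
Let $R$ be condensed, and let $I$ and $J$ be two-generated with $\mu(IJ)\geq 3$. Then:
\begin{enumerate}
\item[(1)] $\mu(I)=\mu(J)=2$ and $\mu(IJ)=3$.
\item[(2)] If $a\in I\sm MI$ and $b\in J\sm MJ$, then $ab\notin MIJ$.
\item[(3)] $J=\lambda I$ for some $\lambda\in K$. In particular, $\mu(I^2)=3$.
\item[(4)] $k$ is quadratically closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $I$ nor $J$ is principal. Consider the multiplication map
$$(I/MI)\otimes_k (J/MJ)\longrightarrow IJ/MIJ .$$
Since $R$ is condensed, every element of the target is the image of a pure tensor. Not all tensors are pure, so the map is not injective. Hence its kernel is spanned by one nonzero tensor $\tau$, and (1) holds.

Suppose that $\tau=u\otimes v$ is pure, and extend to bases $u,u'$ and $v,v'$. For every $c\in k$, the tensor $u\otimes v'+u'\otimes v+c\tau$ has rank two. So the image of $u\otimes v'+u'\otimes v$ is not the image of a pure tensor, a contradiction. Thus $\tau$ has rank two, which proves (2).

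It follows that there are generators $a,a'$ of $I$ and $b,b'$ of $J$ with $ab+a'b'\in MIJ=aMJ+a'MJ$. After changing $b$ and $b'$ by elements of $MJ$, we have $ab+a'b'=0$. Then $J=(b/a')I$, which is (3).

By (3), $I^2/MI^2$ is the symmetric square of $I/MI$. As $I^2=I*I$, every binary quadratic form over $k$ is a product of two linear forms. This gives (4).
\end{proof}

\begin{thm}\label{local}
The following conditions on the local domain $R$ are equivalent:
\begin{enumerate}
\item[(i)] $R$ is condensed.
\item[(ii)] Either $R$ is of quadratic type, or $R$ is of cubic type and $k$ is quadratically closed.
\end{enumerate}
The two alternatives in {\rm(ii)} are mutually exclusive.
\end{thm}

\begin{proof}
The implication (ii)$\Rightarrow$(i) and the last assertion follow from Proposition \ref{quad} and Lemma \ref{cubic}.

(i)$\Rightarrow$(ii) Assume that $R$ is condensed and not of quadratic type. By Proposition \ref{quad} and Lemma \ref{three}, the field $k$ is quadratically closed, hence infinite, and some two-generated ideal has a square needing three generators. We show in five steps that $R$ is of cubic type.

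\smallskip
\emph{Step 1. Each $y\in K$ is a root of a polynomial $p\in R[X]$ of degree at most three with nonzero image in $k[X]$. Moreover, $(y-c)^{-1}\in\Rb$ for some $c\in R$, $c\neq y$.}

By Lemma \ref{three}(1), one of $1,y,y^2,y^3$ is redundant as a generator of $(1,y)(1,y^2)$. This gives $p$. Since $k$ is infinite, there is $c\in R$ such that $p(c)$ is a unit. Then $(y-c)^{-1}$ is a root of $X^3p(c+1/X)$, whose leading coefficient is $p(c)$.

As $(1,y)$ is isomorphic to $(1,(y-c)^{-1})$, we conclude that there is $\alpha\in\Rb$ with $\mu((1,\alpha)^2)=3$.

\smallskip
\emph{Step 2. Let $\alpha\in\Rb$ be any element with $\mu((1,\alpha)^2)=3$. Then $R[\alpha]=\Rb$. This ring is local with maximal ideal $M\Rb$, and its residue field has degree three over $k$.}

Put $I:=(1,\alpha)$ and $T:=R[\alpha]$. By Step 1, $T/MT$ is spanned by $1,\alpha,\alpha^2$. Hence $T=I^2$ by Nakayama's lemma, and $T/MT\cong k[X]/(h)$ with $h$ monic of degree three.

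Suppose that $h$ has a root in $k$. Then $(\alpha-c)q(\alpha)\in MT$ for some $c\in R$ and some monic quadratic $q\in R[X]$. For $J:=(1,q(\alpha))$ we have $IJ=T$. Also $\alpha-c\notin MI$ and $q(\alpha)\notin MJ$, since neither element lies in $MT$. This contradicts Lemma \ref{three}(2). So $h$ is irreducible, and $T$ is local with maximal ideal $MT$.

Now let $y\in\Rb$ and $J:=(1,y)$. If $a,b\in R$ are not both in $M$, then $a+b\alpha$ is a unit of $T$, so it does not lie in $M\Rb$. Thus $1$ and $\alpha$ are linearly independent in $IJ/MIJ$. If $\mu(IJ)=2$, it follows that $IJ=I$ and $y\in T$. Otherwise $J=\lambda I$ by Lemma \ref{three}(3). In this case $\lambda\in J\sub\Rb$ and $\lambda^{-1}\in I\sub T$, so $\lambda\in T$ and again $y\in T$. Hence $T=\Rb$.

From now on we fix such an $\alpha$ and write $V:=\Rb$, $N:=MV$ and $R_1:=R+N$.

\smallskip
\emph{Step 3. $V$ is a valuation domain.}

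Given $y\in K$, let $z:=(y-c)^{-1}\in V$ be as in Step 1. If $z$ is a unit of $V$, then $y\in V$. If $z\in N$, then $yz=1+cz$ is a unit, and $y^{-1}=z(yz)^{-1}\in V$.

\smallskip
\emph{Step 4. For each $y\in V\sm R_1$ we have $N=M+My$.}

The residues of $1,y,y^2$ form a basis of $V/N$, so these elements generate $V$ over $R$. Let $m\in M$, $I:=(1,y)$ and $J:=(1,my)$. If $\mu(IJ)=3$, then $1\notin MI$ and $my\notin MJ$ by Lemma \ref{three}(1). But $1\cdot my=m(y\cdot 1)\in MIJ$, contrary to Lemma \ref{three}(2).

So $\mu(IJ)\leq 2$. Since $1$ and $y$ are independent modulo $MV$, we get $IJ=I$, and therefore $my^2\in I$. Thus $N=M+My+My^2\sub I$. Finally, if $a+by\in N$ with $a,b\in R$, then $a,b\in M$.

\smallskip
\emph{Step 5. $N^2\sub M$ and $\dim_k N/M\leq 1$.}

Let $x,x'\in R_1$. Since $R[x]\sub R_1\neq V$, Step 2 gives $\mu((1,x)^2)\leq 2$, and similarly for $x'$. Then $\mu((1,x)(1,x'))\leq 2$ by Lemma \ref{three}(3). By Lemma \ref{rings}, the modules $(1,x)$ and $(1,x')$ are comparable. So the submodules of $R_1/R\cong N/M$ are linearly ordered.

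Let $m\in M$. Modulo $R$, one of $m\alpha$ and $m\alpha^2$ is a multiple of the other. Hence $my\in R$ for an element $y$ of the form $\alpha-c\alpha^2$ or $\alpha^2-c\alpha$, with $c\in R$. Such a $y$ is not in $R_1$, so Step 4 gives $mN=mM+M(my)\sub M$. Therefore $N^2=MVN=MN\sub M$. Now $N/M$ is a $k$-vector space whose subspaces are linearly ordered, and so its dimension is at most one.
\end{proof}

\begin{rem}
Both cases of the cubic type occur. Let $k\sub\mathbb C$ be the field of constructible numbers, which is quadratically closed. Put $\theta:=\sqrt[3]{2}$, $L:=k(\theta)$ and $V:=L[[X]]$. The ring $k+XL[[X]]$, studied in \cite{ADu}, has $M=N$. The ring
$$k+(k+k\theta)X+X^2L[[X]]\ \cong\ k[[u,v]]/(v^3-2u^3)$$
has $\dim_kN/M=1$. It is a condensed Gorenstein domain of multiplicity three.
\end{rem}

\section{Arbitrary condensed domains}

We now drop the assumption that $R$ is local. If $R_M$ is condensed for each maximal ideal $M$, we call $R$ \emph{locally condensed}. In this case, by Theorem \ref{local} and Lemma \ref{cubic}(1), $R_P$ is of quadratic type for every nonmaximal prime $P$, and each $\Rb_M$ is a B\'ezout domain.

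Local data will be glued by means of the following standard lemma.

\begin{lemma}\label{glue}
Let $T$ be an overring of $R$ with $\Pic(T)=0$. Let $\{U_i\}$ be an open cover of $\Spec(R)$, and let $u_i\in K^\times$ satisfy $u_i/u_j\in T_P^\times$ for all $P\in U_i\cap U_j$. Then there is $u\in K^\times$ such that $u/u_i\in T_P^\times$ for all $i$ and all $P\in U_i$.
\end{lemma}

\begin{proof}
The $u_i$ define a Cartier divisor on $\Spec(T)$, with respect to the inverse image of the cover. This divisor is principal; let $u$ define it. If $P\in U_i$, every prime of $T_P$ contracts to a point of $U_i$, so $u/u_i$ is a unit of $T_P$.
\end{proof}

If all finite overrings of $R$ have trivial Picard group, then so does every ring $T$ between $R$ and $\Rb$. Indeed, if $a_1,\dots,a_n$ generate an invertible ideal of $T$ and $\sum a_ib_i=1$ with all $a_ib_j\in T$, then they generate an invertible fractional ideal of the finite overring generated by the $a_ib_j$.

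\begin{lemma}\label{pivotlocal}
Let $(R,M)$ be local and condensed, and let $I$ be two-generated. Then $I$ has a pivot, and for each pivot $e$ the following hold.
\begin{enumerate}
\item[(1)] If $\mu(I^2)\leq 2$, then $I=e(I:I)$.
\item[(2)] If $\mu(I^2)=3$, then $R$ is of cubic type, $e^{-1}I$ is a plane, $MI=eN$ and $(I:I)=R_1$. The pivots of $I$ are the elements of $I\sm MI$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pivot exists by Proposition \ref{quad} in the quadratic case. In the cubic case it exists because $\Rb$ is a valuation domain. The module $e^{-1}I$ lies in $\Rb$, and $1$ is one of its minimal generators, so $e^{-1}I=(1,y)$ with $y\in\Rb$. Now apply Lemmas \ref{rings}(1) and \ref{cubic}.
\end{proof}

Let $R$ be locally condensed and let $I$ be two-generated. We say that $e\in I$ is a \emph{pivot at} a prime $P$ if it is a pivot of $I_P$. Since $I$ is finitely generated, this is an open condition on $P$. We also set
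$$Z(I):=\{P\in\Spec(R)\mid \mu(I_P^2)\geq 3\}.$$
This set is closed and consists of maximal ideals. It is therefore the spectrum of a zero-dimensional ring (or is empty), and each of its open covers is refined by a finite partition into clopen sets.

\begin{lemma}\label{pivotglobal}
Assume that $R$ is locally condensed and that its finite overrings have trivial Picard group. Let $I$ be two-generated, and let $e_0\in I$ be a pivot at each point of $Z(I)$. Then there is $e\in I$ such that $I\sub e\Rb$ and $e/e_0\in (I_M:I_M)^\times$ for all $M\in Z(I)$.
\end{lemma}

\begin{proof}
Put $T:=(I:I)$. Then $T\sub\Rb$, so $\Pic(T)=0$. Also $T_P=(I_P:I_P)$ for all $P$. If $Z(I)\neq\emptyset$, let $U_0$ be the open set on which $e_0$ is a pivot. Cover the complement of $Z(I)$ by open sets $U_i$, disjoint from $Z(I)$, on each of which some $e_i\in I$ is a pivot.

A prime $P$ lying in two members of this cover is not in $Z(I)$. By Lemma \ref{pivotlocal}(1), both of the corresponding pivots generate $I_P$ over $T_P$, so their ratio is a unit of $T_P$. Lemma \ref{glue} provides $e\in K^\times$ that differs locally from these pivots by units of $T_P$. Hence $e\in I_P\sub e\Rb_P$ for all $P$, and $e$ has the required properties.
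\end{proof}

\begin{thm}\label{global}
An integral domain $R$ is condensed if and only if it satisfies the following three conditions:
\begin{enumerate}
\item[(a)] For each maximal ideal $M$, either $R_M$ is of quadratic type, or $R_M$ is of cubic type and $R/M$ is quadratically closed.
\item[(b)] $\Pic(T)=0$ for each finite overring $T$ of $R$.
\item[(c)] If $x\in\Rb$ and $f,g\in R$ satisfy $f+g=1$, then $x\in(1,fx)*(1,gx)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is condensed, so are its overrings. This gives (b), and also (a) by Theorem \ref{local}. Condition (c) holds because $x=fx+gx\in(1,fx)(1,gx)$.

Conversely, assume (a), (b) and (c). Let $I$ and $J$ be two-generated and let $0\neq x\in IJ$. Either of the two generators of $J$ is a pivot at every point of $Z(J)$, by Lemma \ref{pivotlocal}(2). So Lemma \ref{pivotglobal} applies to $J$. After dividing $J$ and $x$ by the element it provides, we may assume that $1\in J\sub\Rb$.

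Let $M\in Z(I)$, and use the notation $V$, $N$, $R_1$ for the cubic domain $R_M$. By Lemma \ref{cubic}(2), $J_M$ is $R_M$, $R_1$ or a plane. Call $e\in I$ \emph{suitable at} $M$ if it is a pivot at $M$ and
$$x\in I_M\quad\text{or}\quad x\in eJ_M .$$
We make two observations.

First, suitability at $M$ is not affected when $e$ is multiplied by a unit of $R_1=(I_M:I_M)$. Indeed, if $J_M$ is a plane, it is an $R_1$-module. If it is not a plane, then $J_M\sub R_1$, so $x\in I_M$ in any case.

Second, some element is suitable at $M$. Since $R_M$ is condensed, we can write $x=ab$ with $a\in I$ and $b\in J_M$. If $a\notin MI_M$, then $a$ is suitable. If $a\in MI_M$, then $x\in I_M$ because $MI_M$ is a $V$-module, and every pivot is suitable.

Suitability is an open condition on $M$. Hence there are a partition of $Z(I)$ into clopen sets $Z_1,\dots,Z_n$ and elements $e_i\in I$ suitable at all points of $Z_i$. Choose $\varepsilon_i\in R$ congruent to $1$ modulo each $M\in Z_i$ and lying in all other members of $Z(I)$. Put $e_0:=\sum\varepsilon_ie_i$. For $M\in Z_i$ we have $e_0-e_i\in MI_M=e_iN$, so $e_0/e_i\in 1+N\sub R_1^\times$. Thus $e_0$ is suitable at every point of $Z(I)$. The same is then true of the element $e$ given by Lemma \ref{pivotglobal}.

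Divide $I$ and $x$ by $e$. We now have $1\in I\sub\Rb$, and $x\in I_M\cup J_M$ for all $M\in Z(I)$. The last relation also holds for a maximal ideal $M\notin Z(I)$. In fact $I_M$ is then a ring, and Proposition \ref{quad} and Lemma \ref{cubic} show that $I_MJ_M$ equals $I_M$ or $J_M$.

Therefore the ideals $(I:_Rx)$ and $(J:_Rx)$ are comaximal. Choose $f$ in the first and $g$ in the second with $f+g=1$. Then $(1,fx)\sub I$, $(1,gx)\sub J$ and $x\in IJ\sub\Rb$. By (c), $x\in I*J$.
\end{proof}

When $R=\Rb$, the cubic type cannot occur and (c) is automatic. Condition (a) then says that $R$ is a Pr\"ufer domain, and we recover the theorem of \cite{AAD}. In general, the cubic localizations are the only obstacle to finite stability.

\begin{cor}\label{fs}
For a condensed domain $R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is finitely stable.
\item[(ii)] No localization $R_M$ is of cubic type.
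\item[(iii)] Each nonzero finitely generated ideal $F$ is principal in $(F:F)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii) Finite stability localizes. A plane is not principal over its endomorphism ring $R_1$, which is local, so a plane is not stable.

(ii)$\Rightarrow$(iii) By Proposition \ref{quad}, $F$ is locally principal over $(F:F)$. Being finitely generated, it is invertible in this overring, whose Picard group is trivial.

(iii)$\Rightarrow$(i) is clear.
\end{proof}

\section{Neat domains and domains of finite character}

A commutative ring is \emph{clean} if each element is the sum of a unit and an idempotent. Equivalently, every open cover of its spectrum is refined by a finite partition into clopen sets \cite{N,Mc}. A domain is \emph{neat} if its quotients by nonzero ideals are clean \cite{Mc}. One-dimensional domains and $h$-local domains are neat, since their proper quotients are zero-dimensional rings and finite products of local rings, respectively.

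\begin{lemma}\label{pic}
Let $R$ be neat or of finite character. If $\Pic(R)=0$, then $\Pic(T)=0$ for every finite overring $T$.
\end{lemma}

\begin{proof}
The conductor $\fc:=(R:T)$ is nonzero. By the exact Mayer--Vietoris sequence
$$\Pic(R)\to\Pic(T)\oplus\Pic(R/\fc)\to\Pic(T/\fc)$$
\cite[Chapter IX, Theorem 5.3]{BK}, it suffices to show that $\Pic(T/\fc)=0$. If $R$ has finite character, then $T/\fc$ is semilocal and this is clear.

Let $R$ be neat. An invertible $T/\fc$-module is free over each of the semilocal rings $(T/\fc)_P$. So it is free over the members of some open cover of $\Spec(R/\fc)$. This cover is refined by a clopen partition, and hence the module is free.
\end{proof}

\begin{lemma}\label{split}
Let $I$ and $J$ be fractional ideals containing $1$, and let $C\sub(I:I)\cap(J:J)$ be an overring with $\Pic(C)=0$. Let $x\in K^\times$. Suppose that $\Spec(R)$ is the union of two open sets $U$ and $U'$ such that
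$$x\in I_P\ \ (P\in U),\qquad x\in J_P\ \ (P\in U'),\qquad x\in C_P^\times\ \ (P\in U\cap U').$$
Then $x\in I*J$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{glue} to the element $x$ on $U$ and the element $1$ on $U'$. We obtain $t\in K^\times$ with $t/x\in C_P^\times$ for $P\in U$ and $t\in C_P^\times$ for $P\in U'$. Then $t\in I_P$ and $x/t\in J_P$ for every $P$, so $t\in I$ and $x/t\in J$.
\end{proof}

The following theorem extends the local--global results of \cite{ADu}.

\begin{thm}\label{neat}
For a neat domain $R$, in particular for a one-dimensional domain, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is condensed.
\item[(ii)] $\Pic(R)=0$ and $R$ satisfies condition {\rm(a)} of Theorem \ref{global}.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{global} and Lemma \ref{pic}, we need only deduce (c) from (ii). Let $0\neq x\in\Rb$ and $f+g=1$. Choose a nonzero $r\in R$ such that $x$ is a unit of $R[1/r]$. Since $R/rR$ is clean, the set of primes containing $r$ is a disjoint union of closed sets $Y$ and $Y'$, where no member of $Y$ contains $f$ and no member of $Y'$ contains $g$. Lemma \ref{split} applies with $I=(1,fx)$, $J=(1,gx)$, $C=R$, $U=\Spec(R)\sm Y'$ and $U'=\Spec(R)\sm Y$.
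\end{proof}

A new obstruction appears when a nonzero prime lies in several maximal ideals. Consider the following condition.
\begin{enumerate}
\item[(P)] If $\fP$ is a prime of $\Rb$, and $M$, $M'$ are distinct maximal ideals of $R$ containing $\fP\cap R$, then $\fP\sub R_M$ or $\fP\sub R_{M'}$.
\end{enumerate}

\begin{prop}\label{P}
Every condensed domain satisfies {\rm(P)}.
\end{prop}

\begin{proof}
Suppose that $\fP$, $M$ and $M'$ violate (P). The prime $\fP\cap R$ is not maximal. If $R_M$ were of cubic type, then $\fP_M$ would be a nonmaximal prime of the valuation domain $V$, and so $\fP\sub N^2\sub R_M$. Hence $R_M$ is of quadratic type, and likewise $R_{M'}$.

A group is not the union of two proper subgroups, so there is $x\in\fP$ with $x\notin R_M\cup R_{M'}$. Choose $f\in M$ and $g\in M'$ with $f+g=1$. By Theorem \ref{global}(c), $x=ts$ with $t\in(1,fx)$ and $s\in(1,gx)$. By symmetry we may assume that $t\in\fP$.

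Write $t=a+bfx$ with $a,b\in R$. Then $a\in\fP\cap R\sub M$, so $x=ts\in M(1,x)^2$. Since $R_M+R_Mx$ is a ring by Proposition \ref{quad}, we get $x=m+m'x$ with $m,m'\in MR_M$. Thus $x\in R_M$, a contradiction.
\end{proof}

\begin{thm}\label{fc}
For a domain $R$ of finite character, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is condensed.
\item[(ii)] $\Pic(R)=0$, and $R$ satisfies both {\rm(P)} and condition {\rm(a)} of Theorem \ref{global}.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) follows from Theorem \ref{global} and Proposition \ref{P}.

(ii)$\Rightarrow$(i) Condition (b) holds by Lemma \ref{pic}, so we must verify (c). Let $0\neq x\in\Rb$ and $f+g=1$, and put
$$I:=(1,fx),\qquad J:=(1,gx),\qquad C:=(I:I)\cap(J:J).$$
Since $C\sub\Rb$, we have $\Pic(C)=0$. Choose a nonzero $r\in R$ such that $x$ is a unit of $R[1/r]$, and let $\Phi$ be the finite set of maximal ideals containing $r$.

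Say that a prime $\fP$ of $\Rb$ \emph{links} two members $M$, $M'$ of $\Phi$ if $x\in\fP$ and $\fP\cap R\sub M\cap M'$. Let $\Omega_0:=\{M\in\Phi\mid x\notin J_M\}$. Let $\Omega$ consist of $\Omega_0$ and of all members of $\Phi$ linked to a member of $\Omega_0$, and put $\Omega':=\Phi\sm\Omega$. By construction, $x\in J_M$ for $M\in\Omega'$.

We claim that $x\in I_M$ for $M\in\Omega$, and that no member of $\Omega$ is linked to a member of $\Omega'$. If $M\in\Omega_0$, then $g\in M$, so $f\notin M$ and $x\in I_M$. The second assertion holds for such an $M$ by the definition of $\Omega$.

Now let $M\in\Omega\sm\Omega_0$ be linked to $M_0\in\Omega_0$ by $\fP$. Since $x\notin R_{M_0}$, condition (P) gives $\fP\sub R_M$. In particular $x\in I_M$. The elements of $\fP$ are nonunits of $\Rb_M$, so $\fP\sub MR_M$, and $\fP$ lies in every maximal ideal of $\Rb_M$. Suppose that $\fP'$ links $M$ to some $M'\in\Omega'$. Then $\fP$ and $\fP'$ lie in a common maximal ideal of the B\'ezout domain $\Rb_M$, so they are comparable. The smaller of the two links $M_0$ to $M'$, which is impossible. The claim is proved.

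Let $P$ be a prime of $R$ contained both in a member of $\Omega$ and in a member of $\Omega'$. Then $x\in I_P\cap J_P$, so $I_P=J_P=R_P+R_Px$. As $P$ is not maximal, $R_P$ is of quadratic type. Hence this module is a ring, and it equals $C_P$. By the claim, $x$ lies in no prime of $\Rb_P$. It follows that $x\in C_P^\times$.

Let $\Sigma$ and $\Sigma'$ be the complements in $R$ of $\bigcup\Omega$ and $\bigcup\Omega'$. By prime avoidance, $(I:_Rx)$ meets $\Sigma$ and $(J:_Rx)$ meets $\Sigma'$. By the preceding paragraph, the ideal $(C:_Rx)\cap(C:_Rx^{-1})$ is contained in no prime disjoint from $\Sigma\Sigma'$, so it meets $\Sigma\Sigma'$. Thus there are $h\in\Sigma$ and $h'\in\Sigma'$ with
$$hx\in I,\qquad h'x\in J,\qquad hh'x\in C,\qquad hh'x^{-1}\in C.$$
Let $U$ be the set of primes not containing $(h,r)$, and $U'$ the set of primes not containing $(h',r)$. These open sets cover $\Spec(R)$, because together they contain every maximal ideal. They satisfy the hypotheses of Lemma \ref{split}, so $x\in I*J$.
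\end{proof}

\begin{rem}
Let $D_0:=\mathbb Z_{(2)}\cap\mathbb Z_{(3)}$.

(1) Condition (P) cannot be omitted, even for semilocal domains. Take $R:=D_0+X^2\mathbb Q[[X]]$. For $p=2,3$, the localization $\mathbb Z_{(p)}+X^2\mathbb Q[[X]]$ has as integral closure the valuation domain $\mathbb Z_{(p)}+X\mathbb Q[[X]]$. The quotient of these two rings is the $\mathbb Z_{(p)}$-module $\mathbb Q$, whose submodules are linearly ordered. Dividing a finitely generated ideal by a pivot, we see that both localizations are of quadratic type.

So $R$ satisfies (a), and it satisfies (b) because it is semilocal. However, $X\in(1,2X)(1,3X)$ is not a product: the equations $ac=0$ and $3ad+2bc=1$ have no solution in $D_0$. Here (P) fails for $\fP=X\mathbb Q[[X]]$.

(2) Finite character cannot be omitted from Theorem \ref{fc}. Let $L:=\mathbb Q(\sqrt{-5})$ and $R:=D+XL[[X]]$, where $D$ is $D_0$ or $\mathbb Z$. Up to isomorphism, a nonzero finitely generated ideal of $R$ is the inverse image in $L[[X]]$ of a nonzero finitely generated $D$-submodule of $L$. Hence it is two-generated, and (a) holds. The only nonzero nonmaximal prime of $\Rb$ is $XL[[X]]\sub R$, so (P) holds. This prime lies in the Jacobson radical of $R$, so $\Pic(R)$ embeds in $\Pic(D)=0$.

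For $D=D_0$, the domain $R$ is therefore condensed. For $D=\mathbb Z$ it is not, since the finite overring $\mathbb Z[\sqrt{-5}]+XL[[X]]$ retracts onto a ring with nontrivial Picard group.

(3) For domains that are neither neat nor of finite character, we have not replaced condition (c) of Theorem \ref{global} by a condition on the spectrum. In particular, we do not claim that (a), (b) and (P) imply (c).
\end{rem}

\section{Noetherian and Mori domains}

\begin{thm}\label{noeth}
For a Noetherian domain $R$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R$ is condensed.
\item[(ii)] $\Pic(R)=0$, and for each maximal ideal $M$ one of the following holds:
\begin{itemize}
\item every ideal of $R_M$ is generated by two elements;
\item $R/M$ is quadratically closed, and $R_M$ has a discrete valuation overring $(V,N)$ such that $N^2\sub MR_M\sub N$, $[V/N:R/M]=3$ and $\dim_{R/M}N/MR_M\leq 1$.
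\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
If $R_M$ is of cubic type, then $V$ is finite over $R_M$. So $V$ is a discrete valuation ring and $\dim R_M=1$. If $R_M$ is of quadratic type, then $\mu(M^nR_M)\leq 2$ for all $n$, so $\dim R_M\leq 1$. Under either (i) or (ii), $R$ is therefore neat, and Theorem \ref{neat} applies.
\end{proof}

\begin{cor}
Let $R$ be a Noetherian domain such that no residue field $R/M$ at a maximal ideal is both quadratically closed and admits an extension of degree three. Then $R$ is condensed if and only if $\Pic(R)=0$ and every ideal of $R$ is generated by two elements.

In particular, this applies to orders in number fields and to affine domains over finite, real closed or algebraically closed fields.
\end{cor}

\begin{proof}
The second alternative in Theorem \ref{noeth}(ii) is excluded. In a Noetherian domain of dimension at most one, an ideal that is locally generated by two elements is generated by two elements \cite{F}.
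\end{proof}

Recall that a \emph{Mori domain} is a domain satisfying the ascending chain condition on integral divisorial ideals. Localizations of Mori domains are Mori, and a one-dimensional Mori domain has finite character \cite{Ba}. We shall use the theorem of S. Gabelli and M. Roitman that a finitely stable Mori domain, other than a field, is stable and one-dimensional \cite{GR}.

\begin{cor}
A condensed Mori domain is Noetherian. Hence the condensed Mori domains are exactly the domains described in Theorem \ref{noeth}.
\end{cor}

\begin{proof}
We may assume that $R$ is not a field. A locally Noetherian domain of finite character is Noetherian. So it suffices to show that $R$ is Noetherian and one-dimensional when $R$ is local, with maximal ideal $M$.

Suppose that $R$ is of quadratic type. By Corollary \ref{fs} and \cite{GR}, it is stable and one-dimensional. The one-dimensional B\'ezout domain $\Rb$ is completely integrally closed, so $E:=(M:M)\sub\Rb$. The module $E/R$ is annihilated by $M$, and its submodules are linearly ordered by Proposition \ref{quad}. Thus $E$ is finite over $R$. Since $M$ is invertible in $E$, it is finitely generated over $R$, and $R$ is Noetherian by Cohen's theorem.

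Suppose that $R$ is of cubic type. The conductor $\fc:=(R:V)$ is either $N$, or $N^2$ with $N$ principal. In both cases
$$(R:\fc)=(R:V\fc)=(\fc:\fc)=V,$$
so $V$ is a divisorial fractional ideal of $R$. Therefore the principal ideals of $V$ satisfy the ascending chain condition, and $V$ is a discrete valuation ring. As $V$ is finite over $R$, the domain $R$ is one-dimensional, and it is Noetherian by the Eakin--Nagata theorem.
\end{proof}

\end{document}
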